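# The open charm tetraquark candidate $X_0(2900)$ in QCD sum rules at next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** QCD sum rules for $X_0(2900)$ as a $0^+$ $ud\bar c\bar s$ tetraquark have been evaluated at leading order, or with a factorized model for the radiative correction to the perturbative term. We calculate the full $O(\alpha_s)$ corrections, including gluon exchange between diquark and antidiquark, to the terms proportional to $1$, $m_s$, $\langle\bar ss\rangle$, $\langle\bar qq\rangle^2$, $m_s\langle\bar qq\rangle^2$ and $\langle\bar qq\rangle^2\langle\bar ss\rangle$. The charm mass is kept exactly. The result is in closed form and holds for any derivative-free current made of one heavy quark and light quarks of distinct flavors. At the working point of the leading-order analysis, the corrections raise the mass from $2.66$ to $2.88$ GeV for the scalar–scalar current and from $2.69$ to $2.85$ GeV for the axial–axial current. Higher condensates leave an uncertainty in the absolute masses as large as this shift.

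## I. Introduction

LHCb observed $X_0(2900)$ in the $D^-K^+$ spectrum of $B^+\to D^+D^-K^+$, with a mass of $2.866\pm0.007\pm0.002$ GeV [1]. Its four different flavors make it a tetraquark candidate [2]. With QCD sum rules [3] at leading order (LO), Zhang obtained $2.75^{+0.15}_{-0.24}$ GeV for a scalar–scalar and $2.76^{+0.16}_{-0.23}$ GeV for an axial–axial diquark–antidiquark current [4]. Wang, with condensates up to dimension 11 and higher thresholds, obtained $3.05\pm0.10$ and $2.91\pm0.12$ GeV [5].

The only study beyond LO that we know of is by Albuquerque *et al.* [6]. They model the next-to-leading-order (NLO) perturbative term by a convolution of two meson spectral functions and keep the condensates at LO. Their correction lowers the two masses by 46 and 22 MeV.

Full NLO results exist for other systems. Massless multiquark correlators can be assembled from one-line and two-line corrections in coordinate space [7,8], an idea that we adopt. Fully heavy tetraquarks were treated in Ref. [9]. With one heavy quark, results are known for mesons [10,11], for the perturbative term of a baryon current with a spinless diquark [12], and for static baryons [13].

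A general current with one heavy quark requires the heavy–light two-line correction with open Dirac indices. We derive it here, for propagating and for condensed light quarks. Conformal symmetry reduces its spin-dependent part to one-loop integrals, and Ward identities fix the rest.

Section II gives the NLO correlators, Sec. III the numerical analysis, and Sec. IV a summary. The spectral densities and the integrals are in Appendices A and B.

## II. NLO sum rules for $X_0(2900)$ as a $0^+$ $ud\bar c\bar s$ tetraquark

We use the currents of Ref. [4],

$$
\begin{aligned}
j_1&=\epsilon_{abg}\epsilon_{a'b'g}(u_a^TC\gamma_5d_b)(\bar c_{a'}\gamma_5C\bar s_{b'}^T),\\
j_3&=\epsilon_{abg}\epsilon_{a'b'g}(u_a^TC\gamma_\mu d_b)(\bar c_{a'}\gamma^\mu C\bar s_{b'}^T),
\end{aligned}\tag{1}
$$

and their pseudoscalar and vector partners $j_2$ and $j_4$. For a pole plus a continuum above $s_0$, the spectral density $\rho$ of the two-point correlator gives

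$$
M_H^2=\int^{s_0}\!ds\,s\,\rho\,e^{-s/M^2}\Big/\int^{s_0}\!ds\,\rho\,e^{-s/M^2}.\tag{2}
$$

**Notation.** We work in Euclidean space with $r=|x|$, $n=x/r$, $\hat x=\gamma_\mu x_\mu$ and $\beta=\hat n$. Antiquarks are treated as quarks of conjugate color, so that all lines run from $0$ to $x$.

Let $D=1/(4\pi^2r^2)$, and let $G$ be the scalar propagator with the heavy pole mass $m$. The heavy and light propagators have the components

$$
\begin{gathered}
\beta S_Q=a+b\beta,\qquad \beta S_q=\ell+\nu\beta+\kappa\beta,\\
a=-G',\quad b=mG,\quad \ell=\frac1{2\pi^2r^3},\quad \nu=m_qD,\quad \kappa=-\frac{\langle\bar qq\rangle}{12}.
\end{gathered}\tag{3}
$$

The components $b,\nu,\kappa$ flip chirality. The LO correlator is the expectation value of $\bigotimes_i\beta S_i$ in the color–spinor wave function of the current. With $\xi=m^2r^2/4$ and a contour at $\mathrm{Re}\,N>0$,

$$
a=\ell\!\int\!\frac{dN}{2\pi i}\Gamma(N)\Gamma(N+2)\xi^{-N},\qquad
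b=mD\!\int\!\frac{dN}{2\pi i}\Gamma(N)\Gamma(N+1)\xi^{-N}.\tag{4}
$$

We write corrections as multipliers inside these integrals, using

$$
\begin{gathered}
\epsilon=\frac{\alpha_s}{4\pi},\quad L=\ln\frac{\mu^2r^2e^{2\gamma_E}}4,\quad L_m=\ln\frac{\mu^2}{m^2},\quad\lambda=L_m+\frac56,\\
h=H_N=\psi(N+1)+\gamma_E,\quad d_j=\frac1{N+j},\quad t_j=\frac{H_{N+j-1}}{N+j}.
\end{gathered}
$$

Integration by parts turns $L$ into $L_m+2h-d_0+d_1$ on $a$, and into $L_m+2h-d_0$ on $b$.

We regulate the gluon propagator by Feynman's factor $\Lambda^2/(\Lambda^2+k^2)$ [14]. At this order it preserves gauge invariance, chiral symmetry and Fierz identities. Renormalized operators are the bare ones at $\Lambda^2=e^{5/6}\mu^2$, with powers of $1/\Lambda$ dropped. The bare mass $m[1-C_F\epsilon(3\lambda+\frac32)]$ is then the $\overline{\rm MS}$ mass, and $\bar qq$ is the $\overline{\rm MS}$ operator. Vacuum saturation is applied to the multiquark operators of this scheme.

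**The NLO correction.** Let $w_{ij}=-T_i\cdot T_j$, let $\boldsymbol\Sigma_i$ be the Pauli spin matrices in the three-space orthogonal to $n$, and put $P_\pm=(1\pm\gamma_5^i\gamma_5^j)/2$. Consider a derivative-free color-singlet current with one heavy quark and no repeated flavor. To first order in the light masses, each product of components (3) acquires the factor

$$
\boxed{\,1+\epsilon\Big\{C_F\sum_i\sigma_i+\sum_{i<j}w_{ij}\big[X_{ij}+\boldsymbol\Sigma_i\!\cdot\!\boldsymbol\Sigma_j\,Y_{ij}\big]\Big\}\,}\tag{5}
$$

The one-line terms are

$$
\sigma_a=6h-\tfrac32,\quad\sigma_b=\sigma_a-3d_0,\quad\sigma_\ell=-\tfrac32,\quad\sigma_\nu=\tfrac52+3L,\quad\sigma_\kappa=\tfrac12-3L.\tag{6}
$$

The term $X_{ij}$ is zero if either line is a condensate. Otherwise it equals $6$ for two light lines, and for a heavy–light pair it equals

$$
X(N)=4+\frac{4\pi^2}3+4d_2-4\psi'(N+1)-4h(d_0+d_1+d_2).\tag{7}
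$$

The spin terms are:

| pair | $Y_{ij}$ | pair | $Y_{ij}$ |
|---|---|---|---|
| $a\ell$ | $F_+P_++F_-P_-$ | $b\ell$ | $F_0$ |
| $b\kappa$ | $K_+P_+-P_-$ | $a\kappa$ | $K_0$ |
| $b\nu$ | $E_+P_+-P_-$ | $a\nu$ | $E_0$ |
| $\ell\ell$ | $(\frac13-2L)P_+$ | $\ell\nu,\ \ell\kappa$ | $-\frac13-L$ |
| $\kappa\kappa$ | $(2L-\frac13)P_+-P_-$ | $\nu\kappa$ | $-(2L+\frac{11}3)P_+-P_-$ |

where

$$
\begin{aligned}
F_+&=-2\lambda-2+2d_0+2d_1+4d_2-4t_3, & F_-&=-1+8d_3+4t_3-8t_4,\\
F_0&=-\lambda-\tfrac32+d_0+2d_1+4d_2-4t_3,\\
K_+&=-2\lambda-2+2d_0, & K_0&=-\lambda-\tfrac32+d_0+d_1,\\
E_+&=-2\lambda-2+2d_0+4d_1-4t_2, & E_0&=-\lambda-\tfrac32+d_0+d_1+2d_2-2t_3.
\end{aligned}\tag{8}
$$

**Derivation.** We use Landau gauge. At order $g^2$ every diagram is a self-energy or an exchange between two lines. Annihilation diagrams are absent, because the flavors differ and the condensates flip chirality. An exchange equals

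$$
g^2w_{ij}\int d^4y\,d^4y'\,J^i_\mu(y)D_{\mu\nu}(y-y')J^j_\nu(y'),\qquad J_\mu(y)=S(v)\gamma_\mu S(y),
$$

with $v=x-y$. Writing $\gamma_{\mu\rho}=[\gamma_\mu,\gamma_\rho]/2$, the three light sources are

$$
\begin{aligned}
J^\ell_\mu&=\ell\beta\,\mathcal J_\mu+V_\mu/(4\pi^4v^4y^4),\\
J^\nu_\mu&=\nu\,\mathcal J_\mu-m_q\gamma_{\mu\rho}\partial_\rho[D(v)D(y)],\\
J^\kappa_\mu&=\kappa\,\partial_\mu[D(v)-D(y)]-\kappa\gamma_{\mu\rho}\partial_\rho[D(v)+D(y)],
\end{aligned}\tag{9}
$$

where

$$
\mathcal J_\mu=\frac{D(y)\partial_\mu D(v)-D(v)\partial_\mu D(y)}{D(x)},\qquad
V_\mu=\hat v\gamma_\mu\hat y-\frac{\hat x}{x^2}(v^2y_\mu+y^2v_\mu).
$$

The first terms in Eq. (9) are spin independent. They have the same shape for $\ell$ and $\nu$, so these two components share the function $X$. For $\kappa$ the first term is a gradient and drops out.

The second terms are conserved and have no component along $1$ or $\hat x$. A covariant Dirac matrix that depends only on $x$ is a combination of $1$ and $\hat x$. Hence these terms do not interfere with the spin-independent part of another line. Each diagram is also unchanged under $y\to x-y$ combined with reversal of the Dirac matrices. Together with parity and rotations about $n$, this leaves only the structures displayed in Eq. (5) and the table.

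The gluon field of the spin part of a massless line can be found explicitly. The vector $V_\mu$ is a conformal Killing vector that vanishes at $0$ and $x$ and is tangent to the spheres $|y|/|v|=\text{const}$. It is therefore a rotation of the cylinder $\mathbb R\times S^3$ with metric $x^2dy^2/(y^2v^2)$. On the unit $S^3$, a Killing one-form is an eigenvector of the Maxwell operator with eigenvalue 4. Since Maxwell's equations are conformally invariant, the field is

$$
A_\mu(y)=D(v)D(y)\,V_\mu/x^2.\tag{10}
$$

This differs from the Landau-gauge field by a gradient $\partial_\mu\phi$. The gradient affects the other line only through $\phi(x)-\phi(0)$, which vanishes by the covariance argument above.

With Eq. (10), the two-loop heavy–light diagram becomes a convolution of one-loop functions. Appendix B evaluates it and the condensate diagrams, and then obtains $X$ from the axial Ward identities. This completes the derivation of Eq. (5). The only two-loop input is the factor $1+\alpha_s/\pi$ of the massless vector correlator [3].

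**Checks.** None of the following was used in the derivation.

1. For the baryon current $(u^TCd)Q$, Eq. (5) corrects the moments of the chirality-conserving structure by $(\alpha_s/\pi)(X/3+4h-d_0+d_1+\text{const})$. The successive differences for $N=1,\dots,5$ are $17/6$, $7/4$, $172/135$ and $1$. They agree with the three-loop results in Table 1 of Ref. [12].
2. The pseudoscalar heavy–light correlator has the multiplier $C_F\epsilon(6h-3+X-3F_+)$. At $N=1$ and $\mu=m$ this is $C_F\epsilon(17/2+2\pi^2/3)$, the first moment of the known spectral density [10,11].
3. The condensate term of the same correlator has the multiplier $C_F\epsilon(10+3L_m-6d_0)$. This reproduces the known NLO coefficient, including its incomplete gamma function [11].
4. One finds $\sigma_\ell+\sigma_\kappa-3Y_{\ell\kappa}=0$, as the Goldstone theorem requires.
5. The functions $F_0$ and $E_0$ are obtained by different routes, yet they have the same massless limit, as symmetry requires.

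**The tetraquark currents.** The color factors are $w=2/3$ inside each diquark and $w=1/3$ for the four cross pairs.

In $j_1$, each diquark has $\boldsymbol\Sigma\cdot\boldsymbol\Sigma=-3$ and $P_+=1$. The spin terms of the cross pairs vanish.

By a Fierz transformation, $j_3$ is the sum of $(u_Lc_L)_0(d_Rs_R)_0$ and its images under $u\leftrightarrow d$ and $L\leftrightarrow R$. Here the subscript $0$ denotes a spin singlet, and $c,s$ are the conjugate fields. There are two cases:

- If no line flips or all four do, only the two singlet pairs contribute spin terms, each with $\boldsymbol\Sigma\cdot\boldsymbol\Sigma=-3$ and $P_+=1$.
- If one diquark flips, every cross pair is a singlet in the initial or the final state and contributes $-3$. The total spin is zero, so the six pairs sum to $-6$. Each diquark therefore contributes $+3$, with $P_-=1$.

Inserting these values in Eq. (5) gives the spectral densities of Appendix A. For example, the perturbative term contains $\omega(\alpha_s/\pi)\ln\mu^2$, with $\omega=2$ for $j_1$ and $\omega=1$ for $j_3$. A product of two color-singlet scalar correlators would give $\omega=4$, so it does not reproduce even the anomalous dimension of $j_1$.

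## III. Numerical analysis and discussions

To isolate the radiative effect, we keep the inputs of Ref. [4]:

- $\bar m_c(\bar m_c)=1.27$ GeV and $m_s=93$ MeV;
- $\langle\bar qq\rangle=-(0.24\text{ GeV})^3$, $\langle\bar ss\rangle=0.8\langle\bar qq\rangle$ and $m_0^2=0.8\text{ GeV}^2$;
- $\langle g^2G^2\rangle=0.88\text{ GeV}^4$ and $\langle g^3G^3\rangle=0.58\text{ GeV}^6$.

We also keep its working point, $\sqrt{s_0}=3.4$ GeV and $M^2=2.1\text{ GeV}^2$, without re-optimizing it. We take $\alpha_s=0.38$.

At NLO the scales of the inputs matter. As in Ref. [5], the condensates refer to 1 GeV and $m_s$ to 2 GeV. We therefore set $\mu=1$ GeV and insert

$$
m=\bar m_c\,(1+\tfrac{16}3\epsilon),\qquad m_s(\mu)=m_s(2\text{ GeV})\,(1+4\epsilon\ln4),
$$

expanded to first order. We remove the common term $4\omega L_m$ from the multipliers, which normalizes the current at $\bar m_c$. All other terms in the appendix of Ref. [4] are kept at LO. Define

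$$
B_p=\int^{s_0/\bar m_c^2}\!du\,u^p\rho\,e^{-(u-1)\bar m_c^2/M^2},\qquad u=\frac s{\bar m_c^2},\qquad M_H=\bar m_c\sqrt{B_1/B_0}.\tag{11}
$$

The entries below are in units of $10^{-6}\text{ GeV}^8$. They were evaluated by hand from the residue series of Eq. (A1) and Simpson's rule, with unit steps in $u$ and half steps near threshold. We estimate the resulting numerical error in the masses at $0.01$ GeV.

| term | $B_0\,(j_1)$ | $B_1\,(j_1)$ | $B_0\,(j_3)$ | $B_1\,(j_3)$ |
|---|---|---|---|---|
| $1$ | $0.83+18.8\epsilon$ | $4.75+109\epsilon$ | $3.32+42.1\epsilon$ | $18.99+252\epsilon$ |
| $m_s$ | $0.15+7.1\epsilon$ | $0.81+39\epsilon$ | $0.30+11.2\epsilon$ | $1.63+62\epsilon$ |
| $\langle\bar ss\rangle$ | $0.99+7.7\epsilon$ | $4.90+44\epsilon$ | $1.98-0.5\epsilon$ | $9.79+11\epsilon$ |
| $\langle\bar qq\rangle^2$ | $1.34-17.7\epsilon$ | $4.89-41\epsilon$ | $2.67-22.8\epsilon$ | $9.78-50\epsilon$ |
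| $m_s\langle\bar qq\rangle^2$ | $0.11+1.3\epsilon$ | $0.31+5\epsilon$ | $0.44+8.4\epsilon$ | $1.23+26\epsilon$ |
| $\langle\bar qq\rangle^2\langle\bar ss\rangle$ | $0.18-0.8\epsilon$ | $0.18+5\epsilon$ | $0.74-4.5\epsilon$ | $0.74+17\epsilon$ |
| other terms | $-0.58$ | $-2.58$ | $-1.46$ | $-6.36$ |
| total | $3.02+16.4\epsilon$ | $13.26+161\epsilon$ | $7.99+33.9\epsilon$ | $35.80+318\epsilon$ |

The LO masses at this point are $2.66$ and $2.69$ GeV, inside the bands quoted in Ref. [4]. At NLO we obtain

$$
M_H(j_1)=2.88\text{ GeV},\qquad M_H(j_3)=2.85\text{ GeV}.\tag{12}
$$

In $B_0$ the perturbative term grows by about 70% for $j_1$ and 40% for $j_3$, while the four-quark term falls by about 40% and 25%. Both changes raise the mass. Correcting only the perturbative term would give shifts of $0.07$ and $0.06$ GeV instead of $0.22$ and $0.16$ GeV.

The full shifts are opposite in sign to the factorized estimates of Ref. [6] and several times larger. That work uses a higher threshold and scale, so the two sets of numbers are not directly comparable.

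The masses respond to other choices as follows:

- Changing $\sqrt{s_0}$ by $0.1$ GeV moves them by about $0.07$ GeV.
- Expanding Eq. (11) strictly in $\epsilon$ gives $2.93$ and $2.88$ GeV.
- Reading all inputs, and assuming vacuum saturation, at $\mu=\bar m_c$ gives $2.95$ and $2.90$ GeV.

The truncation of the operator product expansion is more serious. Replacing $\kappa$ by $\kappa(1-m_0^2r^2/16)$ on the $u$ and $d$ lines gives the dimension-8 density $-m_0^2\langle\bar qq\rangle^2/(24\pi^2)$ for $j_1$. This term is absent from the expressions printed in Ref. [4]. It adds $-0.83$ to $B_0$ and $-1.87$ to $B_1$, and the mass becomes $2.90$ GeV at LO and $3.13$ GeV at NLO. The radiative shift is thus almost unchanged, but the absolute mass moves by about $0.25$ GeV. The closeness of Eq. (12) to the measured mass should not be read as a precision test.

We have not calculated radiative corrections to the gluonic and mixed condensates or to $m_s\langle\bar ss\rangle$. Nor have we included the chirality-conserving four-quark operators, which first contribute at $O(\alpha_s)$ in vacuum saturation. Equation (2) also assumes that a pole dominates over two-meson states, which has been disputed for tetraquark currents [15]. Equation (5) does not depend on that assumption.

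## IV. Summary

We have obtained the full $O(\alpha_s)$ corrections to six terms of the $ud\bar c\bar s$ correlators, with exact charm mass dependence. They replace the factorized model of the perturbative term and add the NLO coefficients of the quark condensates. The same formula applies to other Dirac and color structures and to the bottom partners.

At the standard working point the corrections raise the mass by about $0.2$ GeV. This is as large as the full uncertainty quoted at LO. The results remain compatible with $X_0(2900)$, and a sharper test will need the mixed condensates of dimensions 5 and 8 at the same order.

## Appendix A: Spectral densities

The function $D\,(4/r^2)^k\xi^{-N}$ has the spectral density $s^{k-1}(s/m^2)^N/[\Gamma(N+k)\Gamma(N+k+1)]$. Each term of $\rho$ is therefore

$$
\rho=\mathcal N s^{k-1}\!\int\!\frac{dN}{2\pi i}\Big(\frac s{m^2}\Big)^{N}\frac{\Gamma(N)\Gamma(N+2-\eta)}{\Gamma(N+k)\Gamma(N+k+1)}\,\big[1+\epsilon\,\mathcal C(N)\big].\tag{A1}
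$$

For $s>m^2$ this is the sum of the residues at $N=0,-1,-2,\dots$. For $k=0$ it is a distribution at threshold.

| term | lines $(c,s,u,d)$ | $k$ | $\eta$ | $\mathcal N(j_1)$ | $\mathcal N(j_3)/\mathcal N(j_1)$ |
|---|---|---|---|---|---|
| I | $a\ell\ell\ell$ | 5 | 0 | $3/(64\pi^6)$ | 4 |
| II | $b\nu\ell\ell$ | 4 | 1 | $3mm_s/(64\pi^6)$ | 2 |
| III | $b\kappa\ell\ell$ | 3 | 1 | $-m\langle\bar ss\rangle/(16\pi^4)$ | 2 |
| IV | $a\ell\kappa\kappa$ | 2 | 0 | $\langle\bar qq\rangle^2/(12\pi^2)$ | 2 |
| V | $b\nu\kappa\kappa$ | 1 | 1 | $mm_s\langle\bar qq\rangle^2/(12\pi^2)$ | 4 |
| VI | $b\kappa\kappa\kappa$ | 0 | 1 | $-m\langle\bar qq\rangle^2\langle\bar ss\rangle/9$ | 4 |

At $\epsilon=0$ these reproduce the corresponding terms of Ref. [4]. With $\omega=2$ for $j_1$ and $\omega=1$ for $j_3$,

$$
\begin{aligned}
\mathcal C_{\rm I}&=\tfrac43X+8h+\omega\big(4L_m+\tfrac{10}3+4h-4d_0-4d_2+4t_3\big),\\
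\mathcal C_{\rm VI}&=-12L_m+4\omega-(16+4\omega)h+8d_0.
\end{aligned}\tag{A2}
$$

The remaining multipliers for $j_1$ are

$$
\begin{aligned}
\mathcal C_{\rm II}&=\tfrac43X+12L_m+12+24h-16d_0-8d_1+8t_2,\\
\mathcal C_{\rm III}&=\tfrac23X+4L_m+\tfrac{16}3+8h-8d_0,\\
\mathcal C_{\rm IV}&=\tfrac23X-8L_m+\tfrac{16}3-16h+8d_0-16d_1-8d_2+8t_3,\\
\mathcal C_{\rm V}&=\tfrac23X-4L_m+\tfrac{32}3-8h-8d_1+8t_2,
\end{aligned}\tag{A3}
$$

and those for $j_3$ are

$$
\begin{aligned}
\mathcal C_{\rm II}&=\tfrac43X+8L_m+\tfrac{26}3+20h-12d_0-4d_1-8d_2+8t_3,\\
\mathcal C_{\rm III}&=\tfrac23X+2+4h-4d_0-4d_1-8d_2+8t_3,\\
\mathcal C_{\rm IV}&=\tfrac23X-4L_m-\tfrac43-4h+4d_0-8d_1+16d_3+8t_3-16t_4,\\
\mathcal C_{\rm V}&=\tfrac23X+10+4h-4d_0.
\end{aligned}\tag{A4}
$$

Passing to the mass $\bar m_c(\bar m_c)$ adds $\frac{16}3(\eta-2N)$ to each $\mathcal C$. The results for $j_2$ and $j_4$ follow from those for $j_1$ and $j_3$ by reversing the sign of $\mathcal N$ in terms II, III and IV.

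## Appendix B: The one-line and two-line terms

Set $m=1$, $c=1/(16\pi^2)$, $s=-q^2$ and $\Theta=-r^{-1}\partial_r$. A tilde denotes a Fourier transform and $*$ a convolution. Define

$$
e_0=\lambda+\sum_{k\ge1}\frac{s^k}k,\qquad e_j=\sum_{k\ge1}\frac{s^k}{k+j}\quad(j=1,2),
$$

$$
p=rDa,\qquad\Theta\varphi=Db,\qquad r^2\Theta^2\chi=p.
$$

The one-loop bubble is $\widetilde{DG}=c(e_0-e_1)$. Applying $x_\mu\to i\partial/\partial q_\mu$ gives

$$
\tilde p=2ce_0,\quad\tilde\varphi=2ce_1/s,\quad\tilde\chi=2ce_2/s,\quad\widetilde{\Theta\chi}=c(e_0-e_2)/2.\tag{B1}
$$

The regulator changes the gluon fields only within $1/\Lambda$ of the end points. It enters only through $\tilde p(0)=2c\lambda$ and $\widetilde{DG}(0)=c\lambda$.

Let $[f]_N=\frac1\pi\int ds\,s^{-N-1}\,\mathrm{Im}\,\tilde f$, which for integer $N$ is the coefficient of $s^N$. Then $[\Box f]_N=[f]_{N-1}$ and $[\Theta f]_N=[f]_{N-1}/(2N)$. By Eq. (4), a multiplier is a ratio of such moments. Partial fractions give

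$$
\begin{aligned}
[e_0^2]_N&=2\lambda d_0+2t_0, & [e_0e_1]_N&=\lambda d_1+2t_1-d_0,\\
[e_1^2]_N&=2t_2-2d_1, & [e_0e_2]_N&=\lambda d_2+2t_2-d_1-\tfrac12d_0,\\
[e_2^2]_N&=2t_4-2d_3-d_2, & [e_1e_2]_N&=2t_3-2d_2-\tfrac12d_1.
\end{aligned}\tag{B2}
$$

**Self-energy.** The one-loop Landau-gauge propagator with our regulator is

$$
\frac{1-\frac32C_F\epsilon}{i\hat q+\mathcal M(s)},\qquad\mathcal M(s)=1-3C_F\epsilon\,(1-1/s)\ln(1-s).
$$

Since $[-\ln(1-s)/(1-s)]_N=h$, this gives $\sigma_a$ and $\sigma_b$.

**Heavy and massless lines.** By Eq. (10), the spin term is $g^2/r^2$ times the spin part of

$$
U=\int d^4y\,D(v)D(y)\,S_Q(v)\gamma_\mu S_Q(y)\otimes\hat v\gamma_\mu\hat y.
$$

Write $(\beta\otimes\beta)U=u_a+u_b\beta_Q+\boldsymbol\Sigma\cdot\boldsymbol\Sigma\,(u_+P_++u_-P_-+u_0\beta_Q)$.

Now contract with a Dirac matrix $\Gamma$, as for a meson. Each half of $U$ acts as $\Gamma\mapsto p\,\hat n\Gamma\hat n-\Gamma\hat\partial\varphi$, and the gluon acts as $\Gamma\mapsto\gamma_\mu\Gamma\gamma_\mu$. The channels have the following values:

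| channel | $\boldsymbol\Sigma\cdot\boldsymbol\Sigma$ | projector |
|---|---|---|
| scalar | $-3$ | $P_+$ |
| tensor | $1$ | $P_+$ |
| vector along $n$ | $-3$ | $P_-$ |
| vector transverse to $n$ | $1$ | $P_-$ |

Put $\Phi=\varphi*\varphi$ and $I_{\alpha\beta}=p(2n_\alpha n_\beta-\delta_{\alpha\beta})$. The longitudinal and transverse Fourier components of $I$ are $\tilde I_L=c(3e_2-e_0)$ and $\tilde I_T=-c(e_2+e_0)$. The diagonal and mixed channels give

$$
\begin{gathered}
u_a-3u_+=4p*p-2\Box\Phi,\qquad u_a+u_+=2(\Box+4\Theta)\Phi,\\
(u_a-3u_-)n_\alpha n_\beta-(u_a+u_-)(\delta_{\alpha\beta}-n_\alpha n_\beta)=4\partial_\alpha\partial_\beta\Phi-2(I*I)_{\alpha\beta},\\
u_b-3u_0=r\Theta[\varphi*(4p-2I_L)],\qquad u_b+u_0=-2r\Theta[\varphi*I_T].
\end{gathered}\tag{B3}
$$

Solve for $u_\pm$ and $u_0$, and divide by the moments of $r^2\ell a=2p$ and $r^2\ell b=2r\Theta\varphi$. The result is

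$$
\begin{aligned}
F_+&=-N[e_0^2]_N+(N+1)[e_1^2]_{N+1},\\
F_-&=\tfrac N4[(e_0+e_2)^2]_N+(N+1)\big([e_2^2-e_0e_2]_N-[e_1^2]_{N+1}\big),\\
F_0&=(N+1)[e_1(e_2-e_0)]_N.
\end{aligned}\tag{B4}
$$

With Eq. (B2), these are the functions in Eq. (8).

**Heavy and condensate lines.** The spin part of $J^\kappa$ produces the field $\frac\kappa2\gamma_{\mu\rho}[y_\rho D(y)-v_\rho D(v)]$. We use $y_\rho DS_Q=\hat\partial\partial_\rho\chi+\gamma_\rho\Theta\chi-\partial_\rho\varphi$ and add the two mirror terms. This gives

$$
g^2\kappa\big\{\gamma_{\mu\nu}\otimes\gamma_{\mu\rho}\,\partial_\nu\partial_\rho Z+(\gamma_{\mu\nu}-\gamma_{\rho\mu\nu}\partial_\rho)R\otimes\gamma_{\mu\nu}\big\},
$$

where $Z=G*(\chi-\varphi)$, $R=G*\Theta\chi$, and $\gamma_{\rho\mu\nu}$ is totally antisymmetric. The identities

$$
\begin{gathered}
\gamma_{\mu\nu}\otimes\gamma_{\mu\nu}=-4P_+\boldsymbol\Sigma\!\cdot\!\boldsymbol\Sigma,\qquad
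n_\rho\gamma_{\rho\mu\nu}\otimes\gamma_{\mu\nu}=-2\beta_Q\boldsymbol\Sigma\!\cdot\!\boldsymbol\Sigma,\\
\gamma_{\mu\nu}\otimes\gamma_{\mu\rho}\,(n_\nu n_\rho-\tfrac14\delta_{\nu\rho})=P_-\boldsymbol\Sigma\!\cdot\!\boldsymbol\Sigma
\end{gathered}\tag{B5}
$$

reduce it, after multiplication by $\beta\otimes\beta$, to

$$
g^2\kappa\beta_q\,\boldsymbol\Sigma\!\cdot\!\boldsymbol\Sigma\,\big\{2R'+\beta_Q[-P_+(4R+\Box Z)+P_-(\Box+4\Theta)Z]\big\}.
$$

The moments are $[R]_{N-1}=\frac c2(\lambda+\frac32-d_0-d_1)$ and $[\Box Z]_{N-1}=c(2d_1-1)$. They give $K_0$ and $K_+$. The coefficient of $P_-$ is $\frac{N+1}{N-1}(2d_1-1)=-1$.

**Gluons between condensate legs.** Here we subtract the same diagram at $x=0$, which belongs to the matrix element of the local operator. The integral needed is

$$
\int^\Lambda\!\frac{d^4k}{(2\pi)^4}\frac{k_\nu k_\rho}{k^6}(\cos kx-1)=-\frac c4\Big(L-\frac16\Big)\delta_{\nu\rho}-\frac c2\Big(n_\nu n_\rho-\frac14\delta_{\nu\rho}\Big).
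$$

For one condensate line it is contracted with $3g^2\delta_{\nu\rho}$, which gives $\sigma_\kappa$. For two lines it is contracted with $2g^2\gamma_{\mu\nu}\otimes\gamma_{\mu\rho}$, which gives $Y_{\kappa\kappa}$.

**Ward identities.** Consider a color-singlet heavy–light pair. Denote its pseudoscalar, axial–pseudoscalar and axial correlators by $\ell A$, $\ell Bn_\alpha$ and $\ell[A_\parallel n_\alpha n_\beta-A_\perp(\delta_{\alpha\beta}-n_\alpha n_\beta)]$. At LO,

$$
A=A_\parallel=a+\tfrac12m_qrb,\qquad A_\perp=a-\tfrac12m_qrb,\qquad B=b+\tfrac12m_qra.
$$

For $x\ne0$ the Ward identities read

$$
B'=-(\bar m+m_q)A,\qquad A_\parallel'+\frac3rA_\perp=-(\bar m+m_q)B,\tag{B6}
$$

where $\bar m=1-C_F\epsilon\delta$ and $\delta=4+3L_m$. We insert Eq. (5), treating $X$ as unknown.

At order $m_q^0$, the first identity shows that $X$ is the same on $a$ and on $b$. The second gives

$$
X(N+1)-X(N)=3F_+(N+1)+2\delta-6d_1-3(1+2d_0)F_-(N)=12d_3(hd_0-d_1).
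$$

Equation (7) solves this recurrence. The homogeneous version of Eq. (B6) is the free Dirac equation, whose decaying solution is unique up to normalization. Thus $X$ is fixed up to an additive constant. Since $F_-(0)=0$, the massless vector correlator requires $C_F\epsilon\,[2\sigma_\ell+X(0)]=\alpha_s/\pi$. Hence $X(0)=6$, which is the value of Eq. (7).

At order $m_q$ we need $E_+$ directly. The chirality-flipping part of a propagator is $m(m^2-\hat{\mathcal D}^2)^{-1}$, with $\mathcal D$ the covariant derivative. The spin exchange between two such parts contains $\gamma_{\nu\mu}\otimes\gamma_{\rho\mu}\,\partial^y_\nu\partial^{y'}_\rho D(y-y')$. By Eq. (B5), its $P_+$ part is $-\boldsymbol\Sigma\cdot\boldsymbol\Sigma\,\delta^4(y-y')$. Therefore

$$
E_+=-N(N+1)\,[(e_0-e_1)^2]_N .
$$

Let $E_-$ be the coefficient of $P_-$ in $Y_{b\nu}$, and put

$$
\begin{aligned}
\alpha_0&=\sigma_a+\sigma_\ell+X-3F_+,\\
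\alpha_1&=\sigma_b+\sigma_\nu+X-3E_+,\\
\alpha_2&=\sigma_a+\sigma_\nu+X-3E_0.
\end{aligned}
$$

Then Eq. (B6) becomes

$$
\begin{aligned}
(N+1)\alpha_2(N)&=\alpha_0(N)+N[\alpha_1(N+1)-\delta],\\
(N+2)(\sigma_b+\sigma_\nu+X)-3NE_-&=\alpha_0(N)-\delta+(N+1)[\alpha_2(N)-\delta].
\end{aligned}
$$

These algebraic equations give $E_0$ as in Eq. (8), and $E_-=-1$.

**Light lines.** The limit $m\to0$ is the residue at $N=0$ in Eq. (4). It replaces $d_0$ by $1+L_m-L$ on $a$ and by $L_m-L$ on $b$, and sets $N=0$ elsewhere. Under it $a\to\ell$, and $b\to\nu$ after conversion to the $\overline{\rm MS}$ mass. The entries for $\sigma_a$, $\sigma_b$, $X$, $F_{\pm,0}$ and $K_{+,0}$ then yield $\sigma_\ell$, $\sigma_\nu$ and the remaining light–light entries.
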